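# DESCENT-RESPECTING INSERTION FOR ALL (3+1)-FREE POSETS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Gasharov [7] showed that the Schur coefficients of the chromatic symmetric function of a (3+1)-free poset count $P$-tableaux. Chow [5] observed that a Robinson–Schensted algorithm for such posets should therefore respect descents. He proved that the algorithm of Sundquist, Wagner and West [15] does so when the poset has no induced N. Other classes have been treated since, each under some additional restriction. The aim of this paper is to remove the restrictions: a poset has a descent-respecting insertion rule if and only if it is (3+1)-free.

In section 3 we state this precisely and show that such a rule cannot, in general, work one row at a time. In section 4 we construct the rule from a new positivity theorem for colorings in which one color is restricted. That theorem is proved in sections 5–7, first for unit interval orders, using representations of the symmetric group, and then in general by averaging. Our rule is computable, but we do not obtain a fast one, and its construction uses Gasharov's theorem rather than reproving it.

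## 2. Preliminaries

Posets are finite, with strict order $\prec$; we reserve $<$ for integers. Subsets carry the induced order. The sets of elements strictly below and strictly above $x$ are ${\downarrow}x$ and ${\uparrow}x$, and $A-x$ means $A\setminus\{x\}$.

A *sequencing* of $A$ is a list $w=w_1\cdots w_n$ of its elements. It has a *descent* at $i$ if $w_i\not\prec w_{i+1}$. A standard Young tableau has a descent at $i$ unless $i+1$ lies in a column strictly to the right of $i$. A *$P$-tableau on $A$* arranges the elements of $A$ in a Ferrers shape so that rows are increasing chains and $a\not\succ b$ whenever $a$ is immediately above $b$. We write $\mathrm{Tab}_\lambda(A)$ for those of shape $\lambda$.

A *natural unit interval order* is a poset on a set of integers in which $a\prec b$ implies $a<b$, and $a'\le a\prec b\le b'$ implies $a'\prec b'$. In such a poset, an incomparable pair $a<b$ is an *inversion*

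- of a sequencing, if $b$ precedes $a$;
- of a tableau, if $b$ is in a higher row than $a$;
- of a coloring $\kappa$, if $\kappa(a)>\kappa(b)$.

Put $X_A=\sum_\kappa q^{\operatorname{inv}\kappa}\prod_a x_{\kappa(a)}$, summed over colorings by positive integers whose color classes are chains. For all other posets we set $q=1$. If $A$ is (3+1)-free, then

$$X_A=\sum_\lambda\ \sum_{T\in \mathrm{Tab}_\lambda(A)}q^{\operatorname{inv}T}s_\lambda. \tag{2.1}$$

This is due to Gasharov for $q=1$ and to Shareshian and Wachs [14, Theorem 6.3] for natural unit interval orders. (They order the colors the other way, which is immaterial since $X_A$ is symmetric.)

**Lemma 1.** *A poset is (3+1)-free if and only if, whenever $u\prec v\prec w$, every $y$ satisfies $u\prec y$ or $y\prec w$. In such a poset, ${\downarrow}b\not\subseteq{\downarrow}c$ implies ${\uparrow}b\subseteq{\uparrow}c$.*

*Proof.* Both relations fail exactly when $y$ is distinct from and incomparable with each of $u,v,w$. For the second assertion take $u\in{\downarrow}b\setminus{\downarrow}c$, $v=b$ and $y=c$. ∎

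Call $J\subseteq A$ *admissible* if ${\downarrow}b\subseteq{\downarrow}c$ in $A$ whenever $b\in J$ and $c\in A\setminus J$. Admissible sets are order ideals. By Lemma 1, every set ${\downarrow}x$ in a (3+1)-free poset is admissible.

## 3. Insertion Rules

**Definition.** An *insertion rule* for a poset $P$ consists of a bijection $(T,x)\mapsto T\leftarrow x$,

$$\{(T,x): x\in A,\ T\in \mathrm{Tab}_\mu(A-x)\}\longrightarrow\bigsqcup_\lambda \mathrm{Tab}_\lambda(A),$$

for every nonempty $A\subseteq P$ and every $\mu\vdash|A|-1$. Here $\lambda$ runs over the shapes obtained by adding a cell to $\mu$.

Inserting $w_1,w_2,\ldots$ in turn and recording the new cells gives a bijection $w\mapsto(T(w),Q(w))$ from sequencings to pairs consisting of a $P$-tableau and a standard Young tableau of the same shape. The rule *respects descents* if $w$ and $Q(w)$ have the same descent set for every sequencing of every subset.

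The algorithm of [15] is bijective on a proper subclass of the (3+1)-free posets, and Chow's theorem covers its N-free part. Kim and Pylyavskyy [12] gave a descent-preserving correspondence for natural unit interval orders that avoid two particular orders, on five and six elements. Celano [3] gave one for posets with no three-element chain, and it also preserves inversions. For general (3+1)-free posets there are the $P$-Knuth classes of Blasiak, Eriksson, Pylyavskyy and Siegl [1] and the crystal of Ehrhard [6]. These refine Gasharov's theorem, but a single class or component may contain several tableaux, and neither gives a correspondence.

**Theorem 1.** *A poset has an insertion rule that respects descents if and only if it is (3+1)-free. The rule can be chosen to be Schensted's row insertion on every subset that is a chain. For a natural unit interval order it can be chosen so that, in addition, $\operatorname{inv}T(w)=\operatorname{inv}w$.*

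One direction is easy. By [5, Corollary 2], $X_A$ at $q=1$ is the sum of the fundamental quasi-symmetric functions of the descent sets of the sequencings of $A$. A descent-respecting rule therefore makes every $X_A$ Schur-positive. But for $A=3+1$ the coefficient of $s_{22}$ is $-1$.

Counting alone shows that some descent-preserving bijection exists, as Chow noted. Theorem 1 says more, because the next tableau may depend only on the current tableau and the next letter. We shall see that this requirement imposes further inequalities.

Chow also raised the possibility of repairing the algorithm of [15]. No change to its bumping rule can achieve this.

**Proposition 1.** *Let $P=\{1,\ldots,5\}$, with $a\prec b$ when $b-a\ge2$. There is no descent-respecting insertion rule for $P$ in which the first row of $T\leftarrow x$ depends only on $x$ and the first row of $T$.*

*Proof.* Suppose there is one. The tableaux $T(13)$ and $T(135)$ are single rows, while $T(132)$ and $T(134)$ have shape $(2,1)$. The first row of $T(132)$ must be $13$.

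If the first row of $T(134)$ were $13$, then that of $T(1345)$ would be $135$. This is impossible, since the descents of $1345$ force the shape $(2,1,1)$. So inserting $4$ turns the first row $13$ into $14$.

Hence $T(1324)$ has first row $14$. Its descent set $\{2\}$ then forces the shape $(2,2)$, but $\{2,3\}$ is not a chain. ∎

## 4. A Positivity Theorem

Let $C(\lambda)$ be the set of distinct parts of $\lambda$, or equivalently the set of columns containing its removable corners. For $c\in C(\lambda)$, let $\lambda-c$ be the result of removing that corner. For $k\in C(\mu)\cup\{0\}$, let $\mu*k$ be the result of adding a cell in column $k+1$, and let $k^+$ be the next larger part of $\mu$. A quantity indexed by a nonexistent $k^+$ is zero.

Introduce one more variable $z$. For $k\in C(\lambda)\cup\{0\}$ put

$$B_{\lambda,k}=\sum_\nu s_\nu\, z^{|\lambda/\nu|},$$

summed over horizontal strips $\lambda/\nu$ lying in the first $k$ columns. For $c\in C(\lambda)$, let $Z_{\lambda,c}$ be the same sum over strips whose rightmost cell is in column $c$. Then

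$$B_{\lambda,k}=s_\lambda+\sum_{c\le k}Z_{\lambda,c},\qquad zB_{\mu,k}=Z_{\mu*k,\,k+1}. \tag{4.1}$$

The top term of $B_{\lambda,k}$ in $z$ is $z^ks_\nu$, where $\nu$ is $\lambda$ with a part $k$ deleted. Hence the $B_{\lambda,k}$ form a basis for the polynomials in $z$ with symmetric function coefficients. By (4.1), so do the $s_\lambda$ together with the $Z_{\lambda,c}$.

For $J\subseteq A$, define $\Phi(A,J)$ just as $X_A$, but with an additional color $\infty$ that has variable $z$ and may be used only on $J$. Write

$$\Phi(A,J)=\sum_{\lambda,k}D_{\lambda,k}(A,J)\,B_{\lambda,k},\qquad S_{\lambda,k}=\sum_{k'\ge k}D_{\lambda,k'}.$$

Thus $S_{\lambda,c}$ is the coefficient of $Z_{\lambda,c}$, and $S_{\lambda,0}$ is the coefficient of $s_\lambda$ in $X_A$.

Let $u(x)$ count the $a>x$ in $A$ that are incomparable with $x$. If $J$ is an order ideal, removing the top element of color $\infty$ gives

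$$\Phi(A,J)=X_A+z\sum_{x\in J}q^{u(x)}\Phi(A-x,{\downarrow}x). \tag{4.2}$$

By (4.1), this says that

$$S_{\mu*k,\,k+1}(A,J)=\sum_{x\in J}q^{u(x)}D_{\mu,k}(A-x,{\downarrow}x). \tag{4.3}$$

Also, $\Phi(A,A)$ is $X_A$ in the variables $x_1,x_2,\ldots,z$, and $s_\lambda$ in these variables is $B_{\lambda,\lambda_1}$. Hence

$$S_{\lambda,c}(A,A)=S_{\lambda,0}(A,J)\qquad\text{for all }c\in C(\lambda). \tag{4.4}$$

**Theorem 2.** *If $A$ is (3+1)-free, $J$ is admissible and $q=1$, then $D_{\lambda,k}(A,J)\ge0$. If $A$ is a natural unit interval order and $J$ is an initial segment, then $D_{\lambda,k}(A,J)\in\mathbb N[q]$.*

For example, if $A=\{1,2,3\}$ has the single relation $1\prec3$, then at $q=1$ we have $\Phi(A,\{1,2\})=B_{21,1}+3B_{111,1}+B_{111,0}$.

The $B_{\lambda,k}$ are limits of Demazure characters, or key polynomials. Haglund and Wilson proposed key positivity for chromatic polynomials in which several colors are restricted, and Tewari, Wilson and Zhang [16] found counterexamples. Theorem 2 shows that it holds when just one color is restricted.

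*Proof of Theorem 1, assuming Theorem 2.* Let $P$ be (3+1)-free, and first take $q=1$. Write $y\trianglelefteq y'$ if ${\uparrow}y\supseteq{\uparrow}y'$ in $P$. By Lemma 1, every subset of $A$ that is closed downward under $\trianglelefteq$ is admissible.

We build the rule by induction on $|A|$. Once it is defined on $A$, each $T\in\mathrm{Tab}_\lambda(A)$ and $c\in C(\lambda)$ determine a unique pair $(T',x)$ with $T'$ of shape $\lambda-c$ and $T'\leftarrow x=T$. Put $y_c(T)=x$. We maintain two properties.

(a) If $c<c'$, then $y_c(T)\trianglelefteq y_{c'}(T)$.

(b) For every order ideal $J$ of $A$, exactly $S_{\lambda,c}(A,J)$ tableaux of shape $\lambda$ have $y_c(T)\in J$.

Let $x\in A$ and $T\in\mathrm{Tab}_\mu(A-x)$. By (a), the columns $c$ with $y_c(T)\prec x$ form an initial segment of $C(\mu)$. Let $k(T,x)$ be the largest of them, or $0$ if there is none. We will put the new cell in column $k(T,x)+1$. By (b) and (2.1), exactly $D_{\mu,k}(A-x,{\downarrow}x)$ tableaux have $k(T,x)=k$.

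Let $L_{\lambda,c}$ be the set of pairs $(T,x)$ with $T$ of shape $\lambda-c$ and $k(T,x)=c-1$. By (4.3), exactly $S_{\lambda,c}(A,J)$ of these pairs have their letter in the order ideal $J$. By (4.4) and (2.1), $|L_{\lambda,c}|=|\mathrm{Tab}_\lambda(A)|$.

Let $c<c'$ be consecutive in $C(\lambda)$. We seek a bijection $L_{\lambda,c'}\to L_{\lambda,c}$ that weakly lowers letters in $\trianglelefteq$. Given $Y\subseteq L_{\lambda,c'}$, let $J$ be the downward closure in $A$ of its letters. By Theorem 2, the number of possible images for members of $Y$ is

$$S_{\lambda,c}(A,J)\ge S_{\lambda,c'}(A,J)\ge|Y|.$$

Hall's marriage theorem supplies the bijection.

These bijections divide $\bigsqcup_cL_{\lambda,c}$ into $|\mathrm{Tab}_\lambda(A)|$ threads, each with one pair for every $c$. Assign the threads bijectively to the tableaux, and let $T\leftarrow x$ be the tableau assigned to the thread of $(T,x)$. This extends the rule to $A$, and (a) and (b) hold.

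Now suppose that inserting $y$ creates a cell in column $c$ and produces $T$, and that $x$ is inserted next. Then $y=y_c(T)$. The next cell is strictly to the right of column $c$ exactly when $c\le k(T,x)$, that is, when $y\prec x$. So descents are respected.

If $A$ is a chain, Schensted's insertion is one of the permitted choices. Indeed, by the row bumping lemma its new cell is to the right of column $c$ exactly when $y_c(T)\prec x$. Applying this to an auxiliary letter placed between $y_c(T)$ and $y_{c'}(T)$ also gives (a).

For a natural unit interval order, use $\le$ in place of $\trianglelefteq$, so that the closed sets are initial segments. Give $(T,x)$ the weight $q^{\operatorname{inv}T+u(x)}$ and run the argument for each power of $q$ separately. Then $\operatorname{inv}(T\leftarrow x)=\operatorname{inv}T+u(x)$, and appending $x$ to a sequencing also adds $u(x)$ inversions. ∎

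The choice of column in this proof is forced. Every $T$ arises from a sequencing that ends in $y_c(T)$ and has its last cell in column $c$. So any descent-respecting rule must put the next cell to the right of column $c$ exactly when $y_c(T)\prec x$. The same count then shows that $D_{\mu,k}(A-x,{\downarrow}x)$ enumerates tableaux. Thus these cases of Theorem 2 are necessary for Theorem 1.

For natural unit interval orders, sorting each $L_{\lambda,c}$ by letter gives a rule in closed form, though not the one that agrees with Schensted's on chains. Number the tableaux of each shape and inversion number $1,2,\ldots$. If $T\in\mathrm{Tab}_\mu(A-x)$ has number $\rho$, find $k$ with

$$S_{\mu,k^+}(A-x,{\downarrow}x)<\rho\le S_{\mu,k}(A-x,{\downarrow}x).$$

Then $T\leftarrow x$ is the tableau of shape $\mu*k$ with number

$$\rho-S_{\mu,k^+}(A-x,{\downarrow}x)+S_{\mu*k,\,k+1}(A,\{a\in A:a<x\}).$$

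Here each $S$ stands for its coefficient at the relevant power of $q$, and is computed from (4.3) and (4.4).

That recursion may visit exponentially many subsets. Moreover, our tableaux are assigned to threads by enumeration, and we do not claim that $T(w)$ lies in the $P$-Knuth class of $w$. In these respects the algorithms of [3] and [12] remain better on their own classes. A polynomial-time rule for all (3+1)-free posets, and with it a direct proof of Gasharov's theorem, is not obtained here.

## 5. Tight Submodules

The argument of this section was suggested by the theory of Demazure filtrations [18], but it uses only the symmetric group.

Modules are finite-dimensional over $\mathbb C$, and ch is the Frobenius characteristic. For an $\mathfrak S_m$-module $N$ and $\nu\vdash m$, let $N(\nu)$ be the multiplicity space of the irreducible module $V^\nu$. Let $M$ be an $\mathfrak S_n$-module. The subspace $M^{(j)}$ fixed by all permutations of the last $j$ points is an $\mathfrak S_{n-j}$-module. The branching and Pieri rules give

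$$M(\mu)=\bigoplus_kM(\mu*k)\quad(\mu\vdash n-1),\qquad M^{(j)}(\nu)=\bigoplus_{\lambda/\nu\text{ a horizontal strip}}M(\lambda).$$

To relate these decompositions we use Young's seminormal bases. Fix a standard tableau $Q_0$ of shape $\nu$. An element $v\in M^{(j)}(\nu)$, evaluated on the basis vector $Q_0$, has the form $\sum_\lambda e_\lambda\otimes v_\lambda$, where $e_\lambda\in V^\lambda$ is nonzero and is fixed by the permutations of the last $j$ points.

Every standard tableau of shape $\lambda$ extending $Q_0$ has a nonzero coefficient in $e_\lambda$. This is because these tableaux are connected by adjacent transpositions, and the corresponding off-diagonal matrix entries are nonzero.

So if $\mu\vdash n-1$ and $\mu/\nu$ is a horizontal strip, taking the coefficient of a tableau of shape $\mu$ extending $Q_0$ gives a map

$$r_\mu:M^{(j)}(\nu)\to M(\mu).$$

It multiplies $v_\lambda$ by a nonzero scalar if $\lambda\supset\mu$ and discards $v_\lambda$ otherwise. It respects $\mathfrak S_{n-1}$-submodules and homomorphisms.

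Order partitions lexicographically. If $U$ is a subspace of a direct sum of spaces $M(\lambda)$, let $U[\lambda]$ consist of the $\lambda$-components of those vectors of $U$ whose earlier components vanish. Then $\dim U=\sum_\lambda\dim U[\lambda]$. For an $\mathfrak S_{n-1}$-submodule $F\subseteq M$, define

$$F(\lambda,c)=F(\lambda-c)[\lambda],\qquad F(\lambda,0)=M(\lambda),$$

$$\operatorname{ch}(M,F)=\operatorname{ch}M+\sum_{j\ge1}z^j\operatorname{ch}(F\cap M^{(j)}).$$

Applying $r_{\lambda-c}$ shows that

$$(F\cap M^{(j)})(\nu)[\lambda]\subseteq F(\lambda,c)\quad\text{for every corner $c$ of $\lambda$ lying in }\lambda/\nu. \tag{5.1}$$

Taking the rightmost corner, we obtain the following inequality between the coefficients of each $s_\nu z^j$:

$$\operatorname{ch}(M,F)\le\operatorname{ch}M+\sum_{\lambda,c}\dim F(\lambda,c)\,Z_{\lambda,c}. \tag{5.2}$$

**Definition.** The submodule $F$ is *tight* if equality holds in (5.2). When $n=0$ we put $\operatorname{ch}(M,F)=\dim M$ and regard the condition as vacuous.

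**Lemma 2.** *If $F$ is tight, then $\operatorname{ch}(M,F)$ is a nonnegative combination of the $B_{\lambda,k}$.*

*Proof.* Tightness means that (5.1) is an equality for the rightmost corner. Taking $\lambda/\nu$ to consist of two corners $c<c'$ gives $F(\lambda,c')\subseteq F(\lambda,c)$. By (4.1), the coefficient of $B_{\lambda,k}$ is $\dim F(\lambda,k)-\dim F(\lambda,k^+)\ge 0$. ∎

**Lemma 3.** *Let $0=F_0\subseteq F_1\subseteq\cdots\subseteq F_p=M$ be $\mathfrak S_{n-1}$-submodules, and put $N_i=F_i/F_{i-1}$. Suppose there are tight submodules $G_i\subseteq N_i$ such that, for every $j\ge2$, the image of $F_i\cap M^{(j)}$ in $N_i$ is $G_i\cap N_i^{(j-1)}$. Then every $F_i$ is tight, and*

$$\operatorname{ch}(M,F_i)=\operatorname{ch}M+z\sum_{h\le i}\operatorname{ch}(N_h,G_h). \tag{5.3}$$

*Proof.* Equation (5.3) is immediate from the hypothesis. Fix $\mu\vdash n-1$, and put

$$d_h(k)=\dim G_h(\mu,k),\qquad E_k=\bigoplus_{k'\ge k}M(\mu*k').$$

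By (4.1) and the tightness of the $G_h$, the coefficient of $Z_{\mu*k,k+1}$ in (5.3) is

$$\sum_{h\le i}\bigl(d_h(k)-d_h(k^+)\bigr). \tag{5.4}$$

For $F_p=M$, Pieri's rule says that this coefficient is $\dim M(\mu*k)$. Hence $\sum_{h\le p}d_h(k)=\dim E_k$.

Let $I_h(k)$ be the image of $F_h(\mu)\cap E_k$ in $N_h(\mu)$. We claim that $I_h(k)\supseteq G_h(\mu,k)$. This is clear for $k=0$.

For $k>0$, let $\nu$ be $\mu$ with a part $k$ deleted, so that $\mu/\nu$ has one cell in each of the first $k$ columns. Let $m\in G_h(\mu,k)$. Since $G_h$ is tight, $m$ is the $\mu$-component of some $v\in(G_h\cap N_h^{(k)})(\nu)$. By the hypothesis and complete reducibility, $v$ lifts to some $\tilde v\in(F_h\cap M^{(k+1)})(\nu)$.

If $\lambda\supset\mu$ and $\lambda/\nu$ is a horizontal strip, then the cell $\lambda/\mu$ lies beyond column $k$. Thus $r_\mu\tilde v\in F_h(\mu)\cap E_k$. Its image in $N_h(\mu)$ is a nonzero multiple of $m$, which proves the claim.

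The dimensions of the $I_h(k)$ add up to $\dim E_k$, and so do the $d_h(k)$. All the inclusions are therefore equalities, and

$$\sum_{h\le i}d_h(k)=\dim(F_i(\mu)\cap E_k).$$

Consequently (5.4) equals $\dim F_i(\mu*k,k+1)$, and $F_i$ is tight. ∎

## 6. Unit Interval Orders

Let $A$ be a natural unit interval order with $n$ elements, and let $R=\mathbb C[t_1,\ldots,t_n]$. For a sequencing $w$, put $\xi_a(w)=t_i$ when $w_i=a$. Let $H(A)$ consist of the functions $f$ from sequencings to $R$ such that

$$f(w)\equiv f(w')\pmod{\xi_a(w)-\xi_b(w)}$$

whenever $w'$ is obtained from $w$ by exchanging incomparable letters $a$ and $b$. The group $\mathfrak S_n$ permutes positions and variables, and acts by $(\sigma f)(\sigma w)=\operatorname{sgn}(\sigma)\,\sigma(f(w))$. This is Tymoczko's action [17] on the equivariant cohomology of a regular semisimple Hessenberg variety, twisted by the sign.

Put $M(A)=H(A)/(t_1,\ldots,t_n)H(A)$. We quote two facts.

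1. For each $w$ there is a homogeneous $f_w\in H(A)$ that is supported on the sequencings $v\ge w$ in Bruhat order and has $f_w(w)=\prod(\xi_a(w)-\xi_b(w))$, the product being over the inversions of $w$. These are the Białynicki-Birula classes [4, §2.2].
2. The graded Frobenius characteristic of $M(A)$ is $X_A$. This was proved by Brosnan and Chow [2] and by Guay-Paquet [9].

Order sequencings colexicographically, comparing last letters first. The *leading word* of $f$ is the last sequencing in its support. Going up in Bruhat order moves a sequencing earlier, so $f_w$ has leading word $w$.

If $f$ has leading word $w$, the defining congruences show that $f_w(w)$ divides $f(w)$. Hence the $f_w$ are an $R$-basis of $H(A)$, and their images are a basis of $M(A)$. The leading word of a vector in $M(A)$ is the last $w$ occurring in its expansion.

**Lemma 4.** *The leading words of vectors in $M(A)^{(j)}$ are exactly the sequencings whose last $j$ letters form an increasing chain.*

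*Proof.* Let $w$ be such a sequencing, and obtain $w^-$ by reversing its last $j$ letters. Then $w$ and $w^-$ have the same inversions. They are the Bruhat minimum and maximum of their orbit under permutations $\sigma$ of the last $j$ positions.

Passing to the minimum of an orbit preserves Bruhat order, so $\sum_\sigma\sigma f_{w^-}$ is supported on sequencings $v\ge w$. Only one term contributes at $w$, and it contributes $\pm f_w(w)$. So $w$ is a leading word.

By the second fact, $\dim M(A)^{(j)}$ is the coefficient of $x_1\cdots x_{n-j}x_{n-j+1}^j$ in $X_A$ at $q=1$. This is the number of sequencings in question, so there are no other leading words. ∎

We now filter by the last letter. (Restrictions of these representations are also studied in [13], and we claim no novelty for the filtration itself.) Label $A$ by $1,\ldots,n$. Let $H_x$ consist of the $f$ that vanish whenever $w_n>x$, and let $F_x$ be its image in $M(A)$. Both are $\mathfrak S_{n-1}$-stable and are spanned by the $f_w$ with $w_n\le x$.

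For $f\in H_x$ and a sequencing $w'$ of $A-x$, put

$$(\pi_xf)(w')=\frac{f(w'x)}{\prod_a(\xi_a(w')-t_n)},$$

where $a$ runs over the $u(x)$ letters greater than $x$ and incomparable with it. The defining congruences make this a polynomial. It lies in $H(A-x)\otimes\mathbb C[t_n]$, because the denominator satisfies the congruences for $A-x$ and is nonzero modulo each of their linear forms.

The function $\pi_xf_{w'x}$ has the same leading word as $f_{w'}$ and, up to sign, the same leading value. So $\pi_x$ induces an $\mathfrak S_{n-1}$-isomorphism $F_x/F_{x-1}\to M(A-x)$. It lowers degrees by $u(x)$ and deletes the last letter of leading words.

Let $G_x\subseteq M(A-x)$ be the member of the corresponding filtration that belongs to the initial segment ${\downarrow}x$. For $j\ge2$, the image of $F_x\cap M(A)^{(j)}$ lies in $M(A-x)^{(j-1)}$. By Lemma 4, its leading words are those ending in an increasing chain of $j-1$ elements of ${\downarrow}x$. It is therefore contained in $G_x\cap M(A-x)^{(j-1)}$. By Lemma 4 again, the two spaces have the same leading words, so they are equal.

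We may now apply Lemma 3 in each degree, by induction on $n$. Every $F_x$ is tight, and comparing (5.3) with (4.2) gives $\operatorname{ch}(M(A),F_x)=\Phi(A,\{1,\ldots,x\})$. Lemma 2 then proves the second assertion of Theorem 2.

Admissible sets need not be initial segments. To reach them we use divided differences, as Guay-Paquet does for these modules in [10]. From now on $q=1$.

**Lemma 5.** *The first assertion of Theorem 2 holds for natural unit interval orders.*

*Proof.* Down-sets grow weakly with the label. So a nonempty admissible $J$ consists of $\{1,\ldots,d-1\}$ together with a subset of an interval $[d,e]$ whose letters all have the same down-set.

We claim that for each $b\in[d,e]$ there is an $\mathfrak S_{n-1}$-map $\varphi_b:F_e\to M(A-b)$ that agrees with $\pm\pi_b$ on $F_b$ and sends $F_e\cap M(A)^{(2)}$ into $G_b$. We use induction on $e-b$, for all orders at once. For $b=e$, take $\pi_e$.

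For $b<e$, put $E={\uparrow}b\setminus{\uparrow}(b+1)$, and form $A'$ by deleting the relations $b\prec a$ for $a\in E$. This is a natural unit interval order in which the letters of $[d,e]$ keep their common down-set. The exchange $\tau$ of $b$ and $b+1$ is an automorphism of $A'$, and $A'-(b+1)\cong A-b$. For $f\in H(A)$ define

$$g=f\prod_{a\in E}(\xi_b-\xi_a),\qquad \Theta f=\frac{g-g\circ\tau}{\xi_b-\xi_{b+1}}.$$

The new factors put $g$ in $H(A')$. Since $b$ and $b+1$ are incomparable, $\Theta f$ has polynomial values. It is $\tau$-invariant, and it satisfies the remaining congruences for the same reason that $\pi_xf$ did.

Thus $\Theta:H(A)\to H(A')$ is an $R$-linear, $\mathfrak S_n$-equivariant map. It sends $H_x$ into $H_x$ for $x\ne b$, and $H_b$ into $H_{b+1}$.

If $f\in H_b$ and $w$ ends in $b+1$, then $g(w)=0$, so

$$\Theta f(w)=\frac{g(\tau w)}{t_n-\xi_{b+1}(\tau w)}.$$

The letters indexing the denominator of $\pi_{b+1}$ in $A'$ are those for $\pi_b$ in $A$, with $b+1$ removed and $E$ added. Hence $\pi_{b+1}\Theta f=\pm\pi_bf$. Composing $\Theta$ with the map $\varphi_{b+1}$ for $A'$ proves the claim.

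By triangularity, the $\varphi_b$ together give an isomorphism

$$F_e/F_{d-1}\longrightarrow\bigoplus_{b\in[d,e]}M(A-b).$$

For $j\ge2$ it sends the image of $F_e\cap M(A)^{(j)}$ into $\bigoplus_b\bigl(G_b\cap M(A-b)^{(j-1)}\bigr)$. The original filtration shows that these two spaces have the same dimension, so the map between them is onto.

We may therefore refilter $F_e/F_{d-1}$ by taking the summands in any order, and the hypothesis of Lemma 3 still holds. Taking the members of $J$ first gives a tight $F$ with $\operatorname{ch}(M(A),F)=\Phi(A,J)$. Lemma 2 finishes the proof. ∎

## 7. From Unit Interval Orders to (3+1)-free Posets

Guay-Paquet [8] expressed $X_A$ as an average over unit interval orders, using random matchings on the tangles of [11]. We follow his method and carry the set $J$ along. Together with Lemma 5, the next result completes the proof of Theorem 2.

**Lemma 6.** *If $A$ is (3+1)-free and $J$ is admissible, then $\Phi(A,J)$ is a convex combination of functions $\Phi(A',J')$ with $A'$ a natural unit interval order and $J'$ admissible.*

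*Proof.* Call two elements *linked* if neither of their up-sets contains the other. We use induction on the number of linked pairs.

If there are none, the up-sets are nested, and hence so are the down-sets. Label the elements by increasing down-set, breaking ties by decreasing up-set. By Lemma 1 the up-sets weakly decrease, so this is a natural unit interval order.

Otherwise, let $L$ be a nontrivial component of the graph of links. Let $U$ be the set of elements lying above some but not all of $L$. Every element of $L$ lies below some but not all of $U$. We make three observations.

(i) *All elements of $L$ have the same down-set.* This follows from Lemma 1.

(ii) *If $v\notin L$, then ${\uparrow}v$ contains all the sets ${\uparrow}b$ with $b\in L$, or is contained in all of them.* Indeed, ${\uparrow}v$ is comparable with each of them. If it contains ${\uparrow}b$, it cannot be contained in ${\uparrow}b'$ for any $b'$ linked to $b$, so it contains ${\uparrow}b'$ too.

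(iii) *No admissible set splits $U$.* Suppose one splits it into $U_1$ inside and $U_2$ outside. Let $L_1$ consist of the elements of $L$ below some member of $U_1$. By admissibility they lie below all of $U_2$, so $L_1$ is a nonempty proper subset of $L$. Each of its members has an up-set containing that of each member of $L\setminus L_1$. This contradicts connectedness.

Applying (iii) to the sets ${\downarrow}v$ shows that all elements of $U$ have the same up-set. Thus $L$ and $U$ are disjoint antichains. Every other element is related in the same way to all of $L$, and in the same way to all of $U$.

Replace the relations from $L$ to $U$ by any other set of such relations, obtaining $A'$. No element lies above a member of $L$ and below a member of $U$. Everything below $L$ is below $U$, and everything above $U$ is above $L$. It follows that $A'$ is a poset.

To see that $A'$ is (3+1)-free, take $u\prec v\prec w$ in $A'$ and any $y$. After changing $v$ within $L$ or $U$ if necessary, we have a chain in $A$ as well. Lemma 1 for $A$ then gives $u\prec y$ or $y\prec w$ in $A'$, unless $(u,y)$ or $(y,w)$ belongs to $L\times U$.

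Suppose $u\in L$ and $y\in U$. If $v\in U$, then $y\prec w$. Otherwise $v$ is above all of $L$. Choose $b\in L$ with $b\not\prec y$ in $A$ and apply Lemma 1 to $b\prec v\prec w$; again $y\prec w$. The case $(y,w)\in L\times U$ is dual.

The set $J$ remains admissible in $A'$. If $U\subseteq J$, every element outside $J$ is above all of $L$. If $U\cap J=\emptyset$, no element of $J$ is above any of $L$. In either case the required containments of down-sets are unaffected. If $J$ splits $L$, then $U\cap J=\emptyset$, and by (i) both $J\cup L$ and $J\setminus L$ are admissible as well.

Now we average. Suppose first that $|L|\le|U|$. Choose a uniformly random injection $\phi:L\to U$. Form $A_\phi$ by placing $b\in L$ below all of $U$ if $b\prec\phi(b)$, and below none of $U$ otherwise.

Fix a coloring of $A\setminus U$ and the set of $|U|$ colors to be used on $U$. The constraints that do not involve relations between $L$ and $U$ depend only on these data and are the same in $A$ and $A_\phi$. Assume they hold, and let $Y$ be the set of elements of $L$ whose colors are to be used on $U$. The number of completions in $A$ is

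$$(|U|-|Y|)!\cdot\#\{\text{injections }\psi:Y\to U\text{ with }b\prec\psi(b)\text{ for all }b\in Y\}.$$

This equals $|U|!$ times the probability that $b\prec\phi(b)$ for all $b\in Y$, which is the expected number of completions in $A_\phi$. So $\Phi(A,J)$ is the average of the $\Phi(A_\phi,J)$.

If $|L|>|U|$ and $J$ does not split $L$, exchange the roles of $L$ and $U$.

Finally, suppose that $|L|>|U|$ and $J$ splits $L$. Choose a uniformly random injection $\phi:U\cup\{*\}\to L$. Place $a\in U$ above all of $L$ if $\phi(a)\prec a$, and above none of $L$ otherwise. Replace $J$ by $J\cup L$ if $\phi(*)\in J$, and by $J\setminus L$ otherwise. The color $\infty$ does not occur on $U$. The same count therefore applies, with $*$ treated as an element of color $\infty$ lying above exactly $J\cap L$.

In every case the new up-sets of $L$ are nested, and by (ii) no new links appear. The number of linked pairs has decreased, and the induction is complete. ∎
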